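\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\newcommand{\pr}{\medskip\noindent\textit{Proof}. }
\newcommand{\upr}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{On fresh sets and the approximation property\\ in Prikry type iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Prikry type iteration of limit length with a gap has the $\theta$-approximation property for every regular $\theta$ above the sizes of its proper initial segments. The support may be Easton, non-stationary or full. This removes GCH and the additional closure and compatibility hypotheses from the theorems of Gitik and Kaplan on fresh sets. Examples show that the remaining hypotheses are needed. Fresh subsets of smaller cardinals and the creation of measurable cardinals are treated as well.
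\end{abstract}

\section{Introduction}

Fresh sets in iterations of Prikry type forcing notions were studied by Gitik and Kaplan in \cite{RestElm} and \cite{GK}. Here we ask which hypotheses their theorems need, and to which cardinals they extend.

We work with the following conventions (compare \cite{hb}, \cite{BNU}):

\begin{enumerate}
\item GCH is not assumed. Cardinalities and cofinalities refer to the ground model $V$, unless another model is named. $q\geq p$ means that $q$ is stronger than $p$.

\item A Prikry type forcing notion is a set with two preorders ${\leq^*}\subseteq{\leq}$ such that every statement of the forcing language of $\leq$ is decided by some $\leq^*$-extension (\emph{direct} extension) of any given condition. Every forcing notion is of this type with ${\leq^*}={\leq}$.

\item $\langle P_\alpha,\dot Q_\beta\mid \alpha\leq\rho,\beta<\rho\rangle$ is an iteration of such forcing notions. A condition $p\in P_\alpha$ is a function on a set $\supp(p)\subseteq\alpha$, and $p(\beta)$ is a $P_\beta$-name forced to be in $\dot Q_\beta$. Names forced to be equal are identified.

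\item $q\geq p$ iff $\supp(q)\supseteq\supp(p)$, $q\upr\beta\Vdash q(\beta)\geq p(\beta)$ for all $\beta\in\supp(p)$, and $q\upr\beta\Vdash q(\beta)\geq^* p(\beta)$ for all but finitely many $\beta\in\supp(p)$. These finitely many $\beta$ are called \emph{exceptional}. If there are none, then $q\geq^*p$.

\item A \emph{closure point} is an uncountable limit cardinal $\delta\leq\rho$ with $|P_\alpha|<\delta$ for all $\alpha<\delta$. For the Easton (non-stationary) support, $\supp(p)\cap\gamma$ must be bounded (non-stationary) in $\gamma$ for every inaccessible closure point $\gamma$. For the full support there is no restriction.\footnote{In this case the total conditions are dense, and they form the usual Magidor iteration.}
\end{enumerate}

\begin{definition}(J. Hamkins)
A set $A\subseteq\lambda$ is a \emph{fresh} subset of $\lambda$ if $A\notin V$, but $A\cap\xi\in V$ for all $\xi<\lambda$. A subset $A$ of a ground model set is \emph{$\theta$-approximated} if $A\cap X\in V$ for all $X\in V$ with $|X|<\theta$. An extension $V[G]$ has the \emph{$\theta$-approximation property} if all its $\theta$-approximated sets belong to $V$.
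\end{definition}

The $\theta$-approximation property rules out fresh subsets of every ordinal of cofinality at least $\theta$. Hamkins (\cite{gap}, \cite[Lemma 13]{approx}; see also Mitchell \cite{Mit}) showed that $R*\dot Q$ has the $\zeta^+$-approximation property if $R$ is non-trivial, $|R|\leq\zeta$ and $\dot Q$ is $(\zeta+1)$-strategically closed. This does not cover Prikry type iterations, where only $\leq^*$ is closed.

Gitik and Kaplan \cite{GK} consider an iteration of inaccessible length $\kappa$ which adds a bounded subset of $\kappa$, and in which $|\dot Q_\beta|<\kappa$ and $\langle\dot Q_\beta,\leq^*\rangle$ is $|\beta|$-closed. Assuming GCH, they rule out fresh subsets of $\kappa$ in three situations:\footnote{Numbering and comparisons refer to the arXiv version of \cite{GK}, which also discusses cofinalities above $\kappa$. A later version, which we have not seen, is quoted in \cite{JKP} for the $\kappa$- and $\kappa^+$-cover properties of non-stationary support iterations under GCH.}
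\begin{itemize}
\item the support is Easton and $\kappa$ is Mahlo (Theorem 4.1);
\item the support is non-stationary or Easton, and $\langle P_\kappa\setminus\mu,\leq^*\rangle$ is $\mu^{++}$-closed for stationarily many singular $\mu$ (Theorems 3.1 and 4.5);
\item the support is full, and in each $\dot Q_\beta$ any two compatible direct extensions of a condition have a common direct extension (Theorem 5.1).
\end{itemize}

We show that neither GCH nor any of these three additional hypotheses is needed (Corollary \ref{cor-main}). In fact the inaccessibility of the length and the increasing closure can be dropped too. Our main result, Theorem \ref{thm-main}, assumes only a \emph{gap}: some initial segment adds a subset of a cardinal $\zeta$, and the later direct extension orders are $(\zeta+1)$-strategically closed. For any limit length $\delta$ and any of the supports, it gives the $\theta$-approximation property whenever $\theta$ is regular and $|P_\alpha|<\theta$ for all $\alpha<\delta$.

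Section 2 collects the facts about direct extensions that we use, and Section 3 contains the main theorem. In Section 4 we show that Easton support iterations of inaccessible length need no closure at all, while for the other two supports the closure in the gap cannot be lowered to $\zeta$-closure. Section 5 concerns closure points $\delta$ inside an iteration with increasing closure. Once a bounded subset of $\delta$ has been added, a fresh subset of a regular $\lambda\geq\delta$ requires a measurable cardinal of $V$ in $[\delta,\lambda]$, and $\delta$ cannot become a new measurable cardinal.

\section{On direct extensions in Prikry type iterations}

Let $P=P_\rho$. For a generic $G\subseteq P$ put $G_\alpha=G\cap P_\alpha$. Write $p\setminus\alpha$ for $p\upr[\alpha,\rho)$ and, for $r\in P_\alpha$, write $r\cat p\setminus\alpha$ for $r\cup(p\setminus\alpha)$. If $p\in G$ and $r\in G_\alpha$, then $r\cat p\setminus\alpha\in G$. We use two more transitive relations:
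\begin{align*}
q\geq_\alpha p\quad&\text{iff}\quad q\geq p\text{ and all exceptional coordinates are below }\alpha,\\
q\geq^*_\alpha p\quad&\text{iff}\quad q\geq^* p\text{ and }q\upr\alpha=p\upr\alpha.
\end{align*}

In $V[G_\alpha]$ the tail $P\setminus\alpha=\{p\setminus\alpha\mid p\in P\}$ is ordered by the clauses of item 4 above, with forcing over $V[G_\alpha]$. As usual, $P$ is equivalent to $P_\alpha*(P\setminus\alpha)$, and $r\in P_\alpha$ forces $t\geq^*s$ iff $r\cat t\geq^*r\cat s$.

Our first lemma amalgamates tails which may begin at different coordinates. Call a set of ordinals $\Gamma$ \emph{thin} if $\Gamma\cap\gamma$ is bounded in $\gamma$ for every inaccessible closure point $\gamma$.

\begin{lemma}\label{lem-mix}
Let $p\in P$ and let $\Gamma\subseteq[\alpha,\rho]$ be thin. For $j\in J$, let $\gamma_j\in\Gamma$ and $q_j\geq_{\gamma_j}p$. Assume that the conditions $r_j=q_j\upr\gamma_j$ are pairwise incompatible. Then there is $q\geq^*_\alpha p$ such that $r_j\cat q\setminus\gamma_j\geq^*q_j$ for every $j$.
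\end{lemma}

\pr
Put $\supp(q)=\supp(p)\cup\bigcup_j(\supp(q_j)\setminus\gamma_j)$. If $\gamma$ is an inaccessible closure point, then the $r_j$ with $\gamma_j<\gamma$ are distinct members of $P_{\sup(\Gamma\cap\gamma)}$. So fewer than $\gamma$ sets contribute below $\gamma$, and this is a legitimate support.

Let $q\upr\alpha=p\upr\alpha$. For $\beta\in\supp(q)\setminus\alpha$, let $q(\beta)$ name $q_j(\beta)$ if there is $j$ with $\gamma_j\leq\beta$, $\beta\in\supp(q_j)$ and $r_j\in G_\beta$. Otherwise let it name $p(\beta)$, or any element of $\dot Q_\beta$ when $\beta\notin\supp(p)$. Clearly $r_j\cat q\setminus\gamma_j\geq^*q_j$.

To see that $q\geq^*p$, let $\beta\in\supp(p)\setminus\alpha$ and $q\upr\beta\in G_\beta$. If the first clause applies with $j$, then $q_j\upr\beta\in G_\beta$, and so $q(\beta)=q_j(\beta)\geq^*p(\beta)$ in $V[G_\beta]$. Otherwise $q(\beta)=p(\beta)$ there.
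$\square$

\medskip
Say that an open set $E\subseteq P$ is \emph{closed under mixing at $\gamma$} if $q\in E$ whenever the set $\{r\in P_\gamma\mid r\cat q\setminus\gamma\in E\}$ is dense above $q\upr\gamma$. The set of conditions which force a given statement is closed under mixing at every $\gamma$. Applying Lemma \ref{lem-mix} to $\Gamma=\{\gamma\}$ and a maximal antichain, we obtain:

\begin{corollary}\label{cor-mix}
Let $E$ be open and closed under mixing at $\gamma$. If $\{q\upr\gamma\mid q\in E,\ q\geq_\gamma p\}$ is dense above $p\upr\gamma$, then some $q\geq^*_\gamma p$ belongs to $E$.
\end{corollary}

Next comes the standard proof of the Prikry property for iterations (\cite{Mag}, \cite{hb}, \cite{BNU}), arranged so that it applies to every support and uses no closure.

\begin{lemma}\label{lem-prikry}
Let $E_0,E_1\subseteq P$ be open sets with dense union. Assume that for every $\beta<\rho$, either both are closed under mixing at $\beta+1$, or ${\leq^*}={\leq}$ is forced for $\dot Q_\beta$. Then every $p\in P$ has a direct extension in $E_0\cup E_1$.

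In particular, $P\setminus\alpha$ is a Prikry type forcing notion in $V[G_\alpha]$.
\end{lemma}

\pr
For $\beta\in\supp(p)$ and $i<2$ consider the statement
$$\sigma^i_\beta\ \equiv\ \exists q\in E_i\ \big(q\geq_{\beta+1}p\text{ and }q\upr(\beta+1)\in\dot G_{\beta+1}\big).$$
Let $p^*$ have the same support as $p$, with $p^*(\beta)$ forced to be a direct extension of $p(\beta)$ which decides $\sigma^0_\beta$ and $\sigma^1_\beta$ in $\dot Q_\beta$.

Let $\gamma\leq\rho$ be least such that some $q\in E_0\cup E_1$ satisfies $q\geq_\gamma p$ and $q\upr\gamma\geq p^*\upr\gamma$. It exists by density, since $\rho$ qualifies. Fix such a $q$, say $q\in E_i$. We must show that $\gamma=0$.

If $\gamma>0$, then by minimality $\gamma=\beta+1$, where $\beta$ is the largest exceptional coordinate of $q\geq p$. So $E_i$ is closed under mixing at $\gamma$. The condition $q\upr\gamma$ forces $\sigma^i_\beta$. By the choice of $p^*(\beta)$, already $u=q\upr\beta\cat\langle p^*(\beta)\rangle$ forces it. Put $\bar p=u\cat p\setminus\gamma$. Then $\{s\upr\gamma\mid s\in E_i,\ s\geq_\gamma\bar p\}$ is dense above $u$, and Corollary \ref{cor-mix} gives $q'\geq^*_\gamma\bar p$ in $E_i$. But $q'\geq_\beta p$ and $q'\upr\beta\geq p^*\upr\beta$, contrary to the minimality of $\gamma$.

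For the last assertion, let $E_0$ and $E_1$ consist of the conditions forcing a given statement and its negation, and let $s\in P\setminus\alpha$. For every $r\in P_\alpha$, some $q\geq^*r\cat s$ decides the statement. By genericity, one such $q$ has $q\upr\alpha\in G_\alpha$. Then $q\setminus\alpha$ is the required direct extension of $s$.
$\square$

\medskip
We deduce a variant of Lemmas 2.3 and 2.5 of \cite{GK}, in the following setting:

\medskip
$(*)_{\delta,\theta}$: \emph{$\delta$ is a limit ordinal, $\theta$ is a regular cardinal, and $|P_\alpha|<\theta$ for every $\alpha<\delta$. Either $P=P_\delta$, or $P=P_{\delta+1}$ and ${\leq^*}={\leq}$ is forced for $\dot Q_\delta$.}

\medskip\noindent
No bound is imposed on the size of $P_\delta$ or of $\dot Q_\delta$. The extra last step will be used in Section 5.

\begin{lemma}\label{lem-strong}
Assume $(*)_{\delta,\theta}$. Let $D\subseteq P$ be dense open, $p\in P$ and $\alpha<\delta$. Then there are $q\geq^*_\alpha p$ and $\Gamma\subseteq\delta$ with $|\Gamma|<\theta$ such that
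\begin{equation}\label{eq-capture}
q\Vdash\exists\gamma\in\Gamma\ \exists r\in\dot G_\gamma\ \ (r\cat q\setminus\gamma\in D).
\end{equation}
In particular, for every name $\dot\xi$ for an ordinal there are $q\geq^*p$ and $X\in V$ with $|X|<\theta$ such that $q\Vdash\dot\xi\in X$.
\end{lemma}

\pr
Note first that (\ref{eq-capture}) remains true if members of $\Gamma$ are replaced by larger ordinals below $\delta$. Indeed, when $\gamma$ is raised to $\gamma'$, replace $r$ by $r\cat q\upr[\gamma,\gamma')$.

Let $E$ be the set of all $q$ which satisfy (\ref{eq-capture}) for some $\Gamma\subseteq\delta$ of size less than $\theta$. It contains $D$. It is open: given $q'\geq q$ in the generic filter, the witness $r$ can be taken to extend $q'\upr\gamma$, and then $r\cat q'\setminus\gamma\geq r\cat q\setminus\gamma$.

It is also closed under mixing at every $\beta<\delta$. For suppose that $u\cat q\setminus\beta\in E$ for densely many $u\geq q\upr\beta$. Choose witnesses $\Gamma_u\subseteq[\beta,\delta)$. Their union has size less than $\theta$ and witnesses $q\in E$.

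Now apply Lemma \ref{lem-prikry}, with $E_0=E_1=E$, to $r\cat p\setminus\alpha$ for every $r\geq p\upr\alpha$. Corollary \ref{cor-mix} then gives $q\geq^*_\alpha p$ in $E$.

For the last assertion, let $D$ consist of the conditions deciding $\dot\xi$. Let $X$ be the set of values decided by the conditions $r\cat q\setminus\gamma$ with $\gamma\in\Gamma$ and $r\in P_\gamma$.
$\square$

\medskip
It remains to discuss closure. Let $\zeta$ be an infinite cardinal. The order $\langle Q,\leq^*\rangle$ is \emph{$(\zeta+1)$-strategically closed} if there is $\tau\colon{}^{\leq\zeta}Q\to Q$ such that $\tau(\vec x)$ is an upper bound of $\vec x$ whenever $\vec x$ \emph{obeys} $\tau$, that is, whenever $x_i\geq^*\tau(\vec x\upr i)$ for all $i>0$. This is the usual notion, with only the moves of the opponent recorded. It follows from $\zeta^+$-closure.

Fix $\alpha\leq\rho$ such that every inaccessible closure point above $\alpha$ is greater than $\zeta$. Assume that for each $\beta\geq\alpha$ we have a name $\dot\tau_\beta$ for such a strategy for $\langle\dot Q_\beta,\leq^*\rangle$. Given a $P_\alpha$-name for a sequence $\vec t=\langle t_i\mid i<\xi\rangle$ in $P\setminus\alpha$, where $\xi\leq\zeta$, define its \emph{response} $t\in P\setminus\alpha$ as follows:
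\begin{itemize}
\item $\supp(t)$ is the union of the supports of all possible values of the $t_i$;
\item $t(\beta)$ is a $P_\beta$-name for the value of $\dot\tau_\beta$ at the sequence of (interpreted) coordinates $\langle t_i(\beta)\mid i<\xi,\ \beta\in\supp(t_i)\rangle$.
\end{itemize}
The support is legitimate, being a union of at most $|P_\alpha|\cdot\zeta$ supports disjoint from $\alpha$. In $V[G_\alpha]$, a response to $\vec t$ means the response to one of its names. Call $\vec t$ \emph{guided} if each $t_j$, $j>0$, directly extends some response $s_j$ to $\vec t\upr j$.

\begin{lemma}\label{lem-closed}
Under these assumptions, in $V[G_\alpha]$, every response to a guided sequence is a $\leq^*$-upper bound of it. Hence $\langle P\setminus\alpha,\leq^*\rangle$ is $(\zeta+1)$-strategically closed in $V[G_\alpha]$.
\end{lemma}

\pr
Let $t$ be a response to a guided sequence $\vec t$. For $i<j$ we have
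$$\supp(t_i)\subseteq\supp(s_j)\subseteq\supp(t_j)\subseteq\supp(t).$$
Assume inductively that $t\upr\beta\geq^*t_j\upr\beta$ for all $j$. Then $t\upr\beta$ forces $t_j(\beta)\geq^*s_j(\beta)$ whenever $\beta\in\supp(s_j)$. So it forces that the $\beta$-th coordinates obey $\dot\tau_\beta$, and hence that $t(\beta)$ directly extends all of them. Limit steps of the induction are immediate.
$\square$

\medskip
For a non-empty sequence $\vec p\in V$ of at most $\zeta$ conditions with a common restriction $r$ to $\alpha$, put $\tau^\alpha(\vec p)=r\cat t$, where $t$ is the response to the canonical name of $\langle p_i\setminus\alpha\rangle_i$. By the lemma, $\tau^\alpha$ witnesses in $V$ that $\langle P,\leq^*_\alpha\rangle$ is $(\zeta+1)$-strategically closed.

\section{No fresh sets above a gap}

The three supports are treated here by a single argument.

\begin{theorem}\label{thm-main}
Let $P$ be an Easton, non-stationary or full support iteration of Prikry type forcing notions which satisfies $(*)_{\delta,\theta}$, and let $G\subseteq P$ be generic. Assume that there are $\alpha_0<\delta$ and an infinite cardinal $\zeta$ such that:
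\begin{enumerate}
\item $V[G_{\alpha_0}]$ contains a new subset of $\zeta$;
\item for every $\beta\geq\alpha_0$, $\langle\dot Q_\beta,\leq^*\rangle$ is forced to be $(\zeta+1)$-strategically closed.
\end{enumerate}
Then $V[G]$ has the $\theta$-approximation property. In particular, it contains no fresh subset of any ordinal of cofinality at least $\theta$.
\end{theorem}

\pr
Lowering $\theta$ only strengthens the conclusion, so let $\theta$ be the least regular cardinal for which $(*)_{\delta,\theta}$ holds. Let $\zeta$ be least with property 1. Since $G_{\alpha_0}\notin V$, we have $\omega\leq\zeta\leq|P_{\alpha_0}|<\theta$. Thus Lemma \ref{lem-closed} applies to every $\alpha\geq\alpha_0$.

Assume that the conclusion fails. Fix a name $\dot A$ which every condition forces to be a $\theta$-approximated subset of an ordinal $\lambda$, and $p_0\in G$ which forces $\dot A\notin V$. By the choice of $\zeta$, we may also fix a $P_{\alpha_0}$-name $\dot h$ such that
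$$p_0\upr\alpha_0\Vdash\dot h\colon\zeta\to2\text{ is new, and its proper initial segments are in }V.$$

Let $\cX=[\lambda]^{<\theta}$, computed in $V$ and ordered by inclusion. For $X\in\cX$, let $D_X$ be the set of conditions which force $\dot A\cap X=a$ for some $a\in V$. It is dense open, and $D_Y\subseteq D_X$ for $X\subseteq Y$.

As in \cite{gap} and \cite{GK}, we shall code $\dot h$ into a small piece of $\dot A$ by means of a binary tree of conditions. The work lies in showing that the tree can always be split, although the initial segment of the iteration may be much larger than the closure of the tail. The first step is to confine the non-direct extensions to one initial segment.

\begin{lemma}\label{lem-decide}
There are $\alpha\in[\alpha_0,\delta)$ and $p\geq p_0$ such that for every $q\geq_\alpha p$ and every $X\in\cX$, some $q'\geq_\alpha q$ belongs to $D_X$.
\end{lemma}

\pr
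Say that $X$ \emph{blocks} $q$ at $\gamma$ if no $q'\geq_\gamma q$ belongs to $D_X$. This persists when $X$ is enlarged and when $q$ is replaced by a $\leq_\gamma$-extension. If the lemma is false, then
\begin{equation}\label{eq-block}
\text{for all }p\geq p_0\text{ and }\gamma\in[\alpha_0,\delta),\text{ some }q\geq_\gamma p\text{ is blocked at }\gamma\text{ by a member of }\cX.
\end{equation}

\begin{claim}
For every $p\geq p_0$ and $X\in\cX$ there are $p'\geq^*_{\alpha_0}p$ and $X'\in\cX$, $X'\supseteq X$, such that $p'$ forces the following: for some $\gamma<\delta$ and $r\in\dot G_\gamma$, the condition $r\cat p'\setminus\gamma$ belongs to $D_X$ and is blocked at $\gamma$ by $X'$.
\end{claim}

\pr
Take $\bar p\geq^*_{\alpha_0}p$ and $\Gamma$ from Lemma \ref{lem-strong}, applied to $D_X$. We may assume that $\Gamma$ is a thin subset of $[\alpha_0,\delta)$. Indeed, if $\Gamma$ is bounded in $\delta$, replace it by one large ordinal. Otherwise $\cof(\delta)<\theta$, so by the minimality of $\theta$, $\delta$ is not an inaccessible closure point. It follows that the inaccessible closure points $\leq\cof(\delta)$ are bounded in $\delta$. Replace $\Gamma$ by a cofinal subset of $\delta$ of order type $\cof(\delta)$ which lies above them and above $\alpha_0$.

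For $\gamma\in\Gamma$ let
$$R_\gamma=\{q\upr\gamma\mid q\geq_\gamma\bar p,\ q\in D_X,\ q\text{ is blocked at }\gamma\text{ by a member of }\cX\}.$$
This is an open subset of $P_\gamma$. By (\ref{eq-block}), it is dense above every $r\geq\bar p\upr\gamma$ with $r\cat\bar p\setminus\gamma\in D_X$. Hence $\bar p$ forces that $\dot G$ meets some $R_\gamma$.

By recursion on $\gamma\in\Gamma$, choose a maximal set $C_\gamma\subseteq R_\gamma$ whose members are incompatible with each other and with all conditions chosen earlier. Since $R_\gamma$ is open, $\bigcup_{\gamma'\leq\gamma}C_{\gamma'}$ is predense above each member of $R_\gamma$. So $\bar p$ forces that $\dot G$ meets $C=\bigcup_{\gamma\in\Gamma}C_\gamma$. Also $|C|<\theta$.

For $r\in C_\gamma$ pick $q_r$ witnessing $r\in R_\gamma$, and $X_r$ which blocks $q_r$ at $\gamma$. Lemma \ref{lem-mix} gives $p'\geq^*_{\alpha_0}\bar p$ with $r\cat p'\setminus\gamma\geq^*q_r$ for all $\gamma\in\Gamma$ and $r\in C_\gamma$. Put $X'=X\cup\bigcup_{r\in C}X_r$.
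$\square$ of the claim.

\medskip
Start with $p_0$ and $X_0=\emptyset$. Obtain $p_{n+1}$ and $X_{n+1}$ by applying the claim to $\tau^{\alpha_0}(p_0,\dots,p_n)$ and $X_n$. Let $p_\omega$ directly extend all the $p_n$, and let $X=\bigcup_nX_n\in\cX$.

Take a generic $G'\subseteq P$ containing $p_\omega$. For each $n$ choose $\gamma_n<\delta$ and $r_n\in G'_{\gamma_n}$ such that $r_n\cat p_{n+1}\setminus\gamma_n$ belongs to $D_{X_n}$ and is blocked at $\gamma_n$ by $X_{n+1}$. Put $\gamma=\sup_n\gamma_n\leq\delta$ and $a=\dot A^{G'}\cap X$. Then $a\in V$. Since each $r_n\cat p_{n+1}\setminus\gamma_n$ is in $G'$, the following holds in $V[G'_\gamma]$:
$$\forall n<\omega\ \exists\beta\leq\gamma\ \exists u\in G'_\beta\quad V\models\ u\cat p_{n+1}\setminus\beta\Vdash\dot A\cap X_n=a\cap X_n.$$
Pick $r\in G'_\gamma$ which extends $p_\omega\upr\gamma$ and forces this statement. Let $q=r\cat p_\omega\setminus\gamma$. A generic filter containing $q$ contains, for every $n$, a condition $u\cat p_{n+1}\setminus\beta$ as in the statement. So $q\Vdash\dot A\cap X=a$.

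The exceptional coordinates of $q\geq p_\omega$ form a finite subset of $\gamma$. Hence $q\geq_{\gamma_n}p_\omega$ for some $n$. Let $v\in G'_{\gamma_n}$ extend both $r_n$ and $q\upr\gamma_n$. Then
$$v\cat q\setminus\gamma_n\ \geq_{\gamma_n}\ r_n\cat p_{n+1}\setminus\gamma_n,$$
and the condition on the left belongs to $D_X\subseteq D_{X_{n+1}}$. This is impossible, because $X_{n+1}$ blocks the condition on the right at $\gamma_n$.
$\square$

\medskip
For the second step we need a two-cardinal form of Kurepa's classical lemma on narrow trees. For a family of sets $S$, write $S\upr X=\{a\cap X\mid a\in S\}$.

\begin{lemma}\label{lem-narrow}
Let $\nu<\theta$ be an infinite cardinal. For $X\in\cX$ let $T(X)\subseteq\cP(X)$. Assume that $T(Y)\upr X\subseteq T(X)$ whenever $X\subseteq Y$, and that $|T(Y)|<\nu$ for cofinally many $Y$. Then there is $\cF\subseteq\cP(\lambda)$, $|\cF|<\nu$, such that for every $X$ we have $T(Y)\upr X=\cF\upr X$ for all sufficiently large $Y$.
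\end{lemma}

\pr
Fix $X$. The sets $T(Y)\upr X$ decrease as $Y\supseteq X$ grows, and one of them has size less than $\nu$. As $\cX$ is closed under unions of $\nu$ sets, they have an eventual value $S(X)$. Clearly $|S(X)|<\nu$, and $S(Y)\upr X=S(X)$ for $X\subseteq Y$.

There is $X^*$ such that the restriction map $S(X)\to S(X^*)$ is injective for all $X\supseteq X^*$. If not, build an increasing sequence $\langle X_i\mid i<\nu\rangle$ such that no map $S(X_{i+1})\to S(X_i)$ is injective, and let $X$ be its union. For each $i$, two members of $S(X)$ agree on $X_i$ but not on $X_{i+1}$. This gives $\nu$ distinct pairs from a set of size less than $\nu$.

So each $a\in S(X^*)$ has a unique extension $a_X\in S(X)$ for every $X\supseteq X^*$, and these extensions cohere. Take $\cF=\{\bigcup_{X\supseteq X^*}a_X\mid a\in S(X^*)\}$.
$\square$

\medskip
Call $q$ \emph{$\alpha$-good} if for every $X\in\cX$, each $s\geq_\alpha q$ has an extension $s'\in D_X$ with $s'\geq_\alpha q$. The next lemma makes no use of closure.

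\begin{lemma}\label{lem-split}
Let $\alpha\in[\alpha_0,\delta)$ and let $q\geq p_0$ be $\alpha$-good. Then there are $X\in\cX$, $B\subseteq\cP(X)$ in $V$ and $q_0,q_1\geq^*_\alpha q$ such that
$$q_0\Vdash\dot A\cap X\in B\qquad\text{and}\qquad q_1\Vdash\dot A\cap X\notin B.$$
\end{lemma}

\pr
Let $\nu=|P_\alpha|$. For $r\in P_\alpha$ extending $q\upr\alpha$, put
$$T_r(X)=\{a\mid\exists s\geq_\alpha q\ \ (s\upr\alpha=r\text{ and }s\Vdash\dot A\cap X=a)\}.$$
Call $r$ \emph{wide} if $|T_r(X)|\geq\nu$ for all sufficiently large $X$.

\begin{claim}
The wide conditions are dense above $q\upr\alpha$.
\end{claim}

\pr
Assume that $r_0\geq q\upr\alpha$ has no wide extension. Apply Lemma \ref{lem-narrow} to $T_r$ for each $r\geq r_0$, and let $\cF$ be the union of the resulting families. Then $|\cF|\leq\nu$. Let $K=\{s\geq_\alpha q\mid s\upr\alpha\geq r_0\}$. This set is non-empty and closed under direct extensions. By goodness, each of its members has an extension in $K\cap D_X$, for any $X$.

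If $s\in K$ forces $\dot A\cap X=a$, then $a\in\cF\upr X$. To see this, take $Y\supseteq X$ so large that $T_r(Y)\upr X\subseteq\cF\upr X$ for all $r\geq r_0$, and extend $s$ into $K\cap D_Y$.

Choose $X_0\in\cX$ on which distinct members of $\cF$ have distinct traces. Take $s_0\in K\cap D_{X_0}$. It forces $\dot A\cap X_0=F\cap X_0$ for a unique $F\in\cF$. Since $F\in V$, it also forces $\dot A\neq F$. Lemma \ref{lem-strong}, applied to the least point of difference, gives $s_1\geq^*s_0$ and $X_1\supseteq X_0$ in $\cX$ such that $s_1\Vdash\dot A\cap X_1\neq F\cap X_1$. Extend $s_1$ to $s_2\in K\cap D_{X_1}$. Then $s_2\Vdash\dot A\cap X_1=F'\cap X_1$ for some $F'\in\cF$. Now $F'\neq F$, but they agree on $X_0$, contrary to the choice of $X_0$.
$\square$ of the claim.

\medskip
There are at most $\nu$ wide conditions, so a single $X\in\cX$ satisfies $|T_r(X)|\geq\nu$ for all of them. By a recursion of length at most $\nu$, choose $a^0_r,a^1_r\in T_r(X)$ for every wide $r$, never choosing the same set twice. Let $B=\{a^0_r\mid r\text{ is wide}\}$. Every wide $r$ is the restriction of a $\leq_\alpha$-extension of $q$ forcing $\dot A\cap X\in B$, and of another one forcing $\dot A\cap X\notin B$. The claim and Corollary \ref{cor-mix} now give $q_0$ and $q_1$.
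$\square$

\medskip
We can now run the coding argument. Fix $\alpha$ and $p$ from Lemma \ref{lem-decide}. Then every $q\geq_\alpha p$ is $\alpha$-good. In $V$, proceed by recursion on the length of $\sigma\in{}^{<\zeta}2$. Put $\bar q_\emptyset=p$, and for $\sigma\neq\emptyset$ put
$$\bar q_\sigma=\tau^\alpha\big(\langle q_{\sigma\upr(i+1)}\mid i<\mathrm{lh}(\sigma)\rangle\big).$$
Use Lemma \ref{lem-split} to choose $X_\sigma$, $B_\sigma$ and $q_{\sigma\cat0},q_{\sigma\cat1}\geq^*_\alpha\bar q_\sigma$ with
$$q_{\sigma\cat0}\Vdash\dot A\cap X_\sigma\in B_\sigma,\qquad q_{\sigma\cat1}\Vdash\dot A\cap X_\sigma\notin B_\sigma.$$
The sequences to which $\tau^\alpha$ is applied obey it. So $\bar q_\sigma\geq^*_\alpha p$, and the recursion continues. Let $X$ be the union of the $X_\sigma$ over all possible values $\sigma$ of the proper initial segments of $\dot h$. There are at most $\zeta\cdot|P_{\alpha_0}|<\theta$ of these, so $X\in\cX$.

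Let $G'_\alpha\subseteq P_\alpha$ be generic with $p\upr\alpha\in G'_\alpha$, and let $h$ be the value of $\dot h$. In $V[G'_\alpha]$ the sequence $\langle q_{h\upr(i+1)}\setminus\alpha\mid i<\zeta\rangle$ is guided. By Lemma \ref{lem-closed} it has an upper bound. So $G'_\alpha$ extends to a generic $G'\subseteq P$ containing every $q_{h\upr(i+1)}$. The set $a=\dot A^{G'}\cap X$ belongs to $V$, and for all $i<\zeta$,
$$h(i)=0\iff a\cap X_{h\upr i}\in B_{h\upr i}.$$
This recursion defines $h$ inside $V$, which is a contradiction.
$\square$

\medskip
The closure assumption in the framework of \cite{GK}, that $\langle\dot Q_\beta,\leq^*\rangle$ is $|\beta|$-closed, implies the following:

\medskip
$(**)$: \emph{For every $\beta$ and every infinite cardinal $\zeta<|\beta|$, $\langle\dot Q_\beta,\leq^*\rangle$ is forced to be $(\zeta+1)$-strategically closed.}

\begin{corollary}\label{cor-main}
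Let $P_\delta$ be an iteration with any of the three supports which satisfies $(**)$, and let $\delta$ be a closure point. Assume that $V[G]$ contains a new bounded subset of $\delta$. Then $V[G]$ has the $\delta$-approximation property if $\delta$ is regular, and the $\delta^+$-approximation property if $\delta$ is singular.

In particular, if $\delta=\kappa$ is inaccessible and $|\dot Q_\beta|<\kappa$ for all $\beta$, then no fresh subset is added to $\kappa$ or to any ordinal of cofinality at least $\kappa$.
\end{corollary}

\pr
Let $x\subseteq\zeta$ be new, where $\zeta<\delta$ is an infinite cardinal. By Lemmas \ref{lem-prikry} and \ref{lem-closed}, the tail $P_\delta\setminus\zeta^+$ adds no subsets of $\zeta$. So $x\in V[G_{\zeta^+}]$, and Theorem \ref{thm-main} applies with $\alpha_0=\zeta^+$. An inaccessible $\kappa$ with $|\dot Q_\beta|<\kappa$ for all $\beta<\kappa$ is a closure point.
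$\square$

\begin{remark}
\begin{enumerate}
\item The new bounded subset is also used in the proofs of Theorems 3.1, 4.5 and 5.1 of \cite{GK}. It cannot be omitted, since without it every new subset of $\delta$ is fresh. For an example, let $\kappa$ be the least inaccessible, let each $\dot Q_\beta$ choose an element of $\{0,1\}$, with ${\leq^*}={\leq}$, and use the Easton or the non-stationary support. Every $P_\alpha$, $\alpha<\kappa$, is atomic, but the sequence of choices is new.

\item The bound $|P_\alpha|<\theta$ cannot be relaxed to $|P_\alpha|\leq\theta$. For an inaccessible $\theta$, the first step could be $\mathrm{Add}(\omega,1)\times\mathrm{Add}(\theta,1)$.

\item Take $\delta=\omega$, with only $\dot Q_0$ and $\dot Q_\omega$ non-trivial. The theorem then says that $R*\dot Q$ has the $|R|^+$-approximation property whenever $R$ adds a subset of $\zeta$ and $\dot Q$ is $(\zeta+1)$-strategically closed. This is Hamkins' approximation lemma without the requirement $|R|\leq\zeta$.
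\end{enumerate}
\end{remark}

\section{Easton support iterations without closure}

When the last limit is direct, the second hypothesis of Theorem \ref{thm-main} can be deleted, and we get a complete answer.

\begin{theorem}\label{thm-easton}
Let $\kappa$ be inaccessible, and let $P_\kappa$ be an Easton support iteration of arbitrary Prikry type forcing notions of size less than $\kappa$. Let $G\subseteq P_\kappa$ be generic with $V[G]\neq V$. The following are equivalent:
\begin{enumerate}
\item $V[G]$ has the $\kappa$-approximation property;
\item $V[G]$ contains no fresh subset of $\kappa$;
\item $V[G_\alpha]\neq V$ for some $\alpha<\kappa$.
\end{enumerate}
\end{theorem}

\pr
Clearly 1 implies 2. We have $P_\kappa=\bigcup_{\alpha<\kappa}P_\alpha$. So if 3 fails, then $G$ is $\kappa$-approximated, and an enumeration of $P_\kappa$ in order type $\kappa$ turns it into a fresh subset of $\kappa$.

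Assume that 3 holds and 1 fails. Put $\delta=\theta=\kappa$, and choose $\alpha_0,\zeta,\dot A,p_0,\dot h$ as in the proof of Theorem \ref{thm-main}. Let $q\geq p_0$, and take $\alpha\in[\alpha_0,\kappa)$ with $\supp(q)\subseteq\alpha$. Every extension of $q$ is then a $\leq_\alpha$-extension, so $q$ is $\alpha$-good. Lemma \ref{lem-split}, which needs no closure, splits $q$ into conditions $q_0,q_1$. They contain $q$ as a function and agree with it below $\alpha_0$.

Build the binary tree as before, but let $\bar q_\sigma$ be the union of $p_0$ and the conditions $q_{\sigma\upr(i+1)}$, $i<\mathrm{lh}(\sigma)$. This is a condition, because $\zeta\leq|P_{\alpha_0}|$ is smaller than every inaccessible closure point above $\alpha_0$.

In the extension by $P_{\alpha_0}$, the sequence $\langle q_{h\upr(i+1)}\setminus\alpha_0\mid i<\zeta\rangle$ increases under inclusion. So each coordinate is constant from the moment it appears. Form a response to this sequence, with $\dot\tau_\beta(\vec x)=x_0$ in place of a strategy. At each coordinate it names the constant value, so it is an upper bound. The decoding argument now gives $h\in V$, as before.
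$\square$

\medskip
The other two supports behave differently. In the next example all the iterands are $\zeta$-closed and an initial segment adds a subset of $\zeta$. Thus Theorem \ref{thm-main} fails if upper bounds are required only for sequences of length less than $\zeta$.

We use a lemma of Shelah \cite[Chapter XIII, Lemma 4.9]{Sh}: if $\lambda$ is regular in $V$ and $(\lambda^+)^V$ remains a cardinal in a generic extension, then $\cof(\lambda)=\cof(|\lambda|)$ holds in that extension.

\begin{proposition}\label{prop-sharp}
Let $\kappa$ be inaccessible with $2^\kappa=\kappa^+$, and let $\zeta<\kappa$ be an infinite regular cardinal. For successor ordinals $\beta>\zeta$, let $\dot Q_\beta$ be ${}^{<\zeta}\beta$ ordered by end-extension, with ${\leq^*}={\leq}$. Let the other iterands be trivial. With the full or the non-stationary support, $P_\kappa$ adds a fresh subset of $\kappa$.
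\end{proposition}

\pr
The iteration is equivalent to a $\zeta$-closed forcing, and every $\beta<\kappa$ has size at most $\zeta$ in $V[G]$. It suffices to show that $\kappa$ is not regular in $V[G]$. For then it has cofinality $\zeta$ there, and a cofinal set of order type $\zeta$ is fresh.

Assume that $\kappa$ stays regular. Since $|P_\kappa|=\kappa^+$, the cardinal $\kappa^{++}$ is preserved. By Shelah's lemma, $(\kappa^+)^V$ has cofinality at least $\kappa$ in $V[G]$. Hence every subset of $P_\kappa$ of size at most $\zeta$ in $V[G]$ is covered by a ground model set of size $\kappa$, and therefore by one of size less than $\kappa$.

The set $N$ of successor ordinals in $(\zeta,\kappa)$ is a legitimate support. By density, for each $i<\zeta$ there is $p_i\in G$ with $N\subseteq\supp(p_i)$ such that every $p_i(\beta)$, $\beta\in N$, is forced to have length greater than $i$. Cover $\{p_i\mid i<\zeta\}$ by a set $Z\subseteq P_\kappa$ in $V$ with $|Z|<\kappa$.

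For $\beta\in N$ let $g_\beta\colon\zeta\to\beta$ be the generic function, and put
$$Z'=\{p\in Z\mid p(\beta)^{G_\beta}\subseteq g_\beta\text{ for all }\beta\in N\cap\supp(p)\}.$$
This set contains every $p_i$. By the regularity of $\kappa$, there is $\alpha\in N$ such that each member of $Z\setminus Z'$ violates the requirement at some $\beta<\alpha$. So $Z'\in V[G_\alpha]$. But then
$$g_\alpha=\bigcup\{p(\alpha)^{G_\alpha}\mid p\in Z',\ \alpha\in\supp(p)\}\in V[G_\alpha],$$
although $g_\alpha$ is generic over $V[G_\alpha]$.
$\square$

\section{On fresh sets below the length of the iteration}

Now let the iteration continue past a closure point $\delta$. The tail may add fresh sets, for instance Prikry sequences. We show that this always comes from a measurable cardinal of the ground model. The length of the iteration and the sizes of the iterands from $\delta$ on are arbitrary.

\begin{theorem}\label{thm-below}
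Let $P$ be an Easton, non-stationary or full support iteration which satisfies $(**)$, and let $G\subseteq P$ be generic. Let $\delta$ be a closure point such that $V[G]$ contains a new bounded subset of $\delta$.
\begin{enumerate}
\item If $\cof(\lambda)\geq\delta$ and $V[G]$ contains a fresh subset of $\lambda$, then some $\mu\in[\delta,\lambda]$ is measurable in $V$.
\item If $\delta$ is measurable in $V[G]$, then it is measurable in $V$.
\end{enumerate}
In particular, no fresh subset is added to $\delta$ if it is regular and not measurable in $V$, and none is added to $\delta^+$ if $\delta$ is singular.
\end{theorem}

\pr
Let $\theta$ be the least regular cardinal $\geq\delta$. Put $W=V[G_\delta]$ and $T=P\setminus\delta$. Below, $\Vdash$ refers to $\langle T,\leq\rangle$ over $W$.

By Lemma \ref{lem-closed}, $\langle T,\leq^*\rangle$ is $(\zeta+1)$-strategically closed in $W$ for every infinite cardinal $\zeta<\delta$. So the intersection of $\zeta$ many $\leq^*$-dense open sets is $\leq^*$-dense open. If $\delta$ is singular, the same follows for $\delta$ many sets, by dividing them into $\cof(\delta)$ smaller groups. Together with Lemma \ref{lem-prikry}, this shows that any family of statements indexed by a ground model set of size less than $\theta$ can be decided by a single direct extension.

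We shall force with the direct extension order itself. Let $H$ be generic for $\langle T,\leq^*\rangle$ over $W$. As in Corollary \ref{cor-main}, for some $\zeta<\delta$ there is a new subset of $\zeta$ in $V[G_{\zeta^+}]$. Apply Theorem \ref{thm-main} to $P_\delta$ followed by the ordinary forcing $\langle T,\leq^*\rangle$. It shows that $W[H]$ has the $\theta$-approximation property over $V$.

For a $\langle T,\leq\rangle$-name $\dot B\in W$ for a subset of some $Z\in V$, define
$$H(\dot B)=\{z\in Z\mid\exists t\in H\ \ t\Vdash z\in\dot B\}.$$

\begin{claim}
Assume that $s\in H$ forces $\dot B$ to be $\theta$-approximated over $V$. Then for every $X\subseteq Z$ in $V$ with $|X|<\theta$, some $t\geq^*s$ in $H$ forces $\dot B\cap X=H(\dot B)\cap X$. Moreover, $H(\dot B)\in V$.
\end{claim}

\pr
By density, some $t\geq^*s$ in $H$ decides ``$z\in\dot B$'' for all $z\in X$. Since $H$ is directed, these decisions agree with $H(\dot B)$. As $t$ forces $\dot B\cap X\in V$, we get $H(\dot B)\cap X\in V$. Thus $H(\dot B)$ is a $\theta$-approximated set in $W[H]$, and so it belongs to $V$.
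$\square$ of the claim.

\medskip
We apply this to ultrafilters, in the manner of \cite{approx}. Call $U\subseteq\cP(\lambda)^V$ \emph{locally principal} if for every $\cY\subseteq\cP(\lambda)$ in $V$ with $|\cY|<\theta$ there is $\xi<\lambda$ such that
$$U\cap\cY=\{Y\in\cY\mid\xi\in Y\}.$$
Such a $U$ is $\theta$-approximated. If it belongs to $V$, then it is a $\theta$-complete ultrafilter there. By the claim, if a member of $H$ forces $\dot U$ to be locally principal, then $H(\dot U)$ is locally principal and belongs to $V$.

For 1, let $s\in T$ force that $\dot A$ is a fresh subset of $\lambda$ over $V$, and take $H$ containing $s$. Since $\cof(\lambda)\geq\theta$, the claim gives $A^*=H(\dot A)\in V$. So $s\Vdash\dot A\neq A^*$. Let $\dot\xi$ name the least point of difference, and let $\dot U$ name $\{Y\in\cP(\lambda)^V\mid\dot\xi\in Y\}$. Then $U=H(\dot U)$ is a $\theta$-complete ultrafilter on $\lambda$ in $V$.

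It is not principal. Indeed, if $\{\xi\}\in U$, then a member of $H$ forces $\dot\xi=\xi$. But by the claim, another member of $H$ forces that $\dot A$ and $A^*$ agree at $\xi$. Hence the completeness of $U$ is a measurable cardinal $\mu$ of $V$ with $\theta\leq\mu\leq\lambda$.

For 2, note that $\delta$ is regular, so $\theta=\delta$. Put $\lambda=\delta$. Let $s$ force that $\dot U$ is the intersection with $V$ of a non-principal $\delta$-complete ultrafilter on $\delta$. Then $s$ forces that $\dot U$ is locally principal and contains no singleton. For $H$ containing $s$, the set $H(\dot U)$ is therefore a non-principal $\delta$-complete ultrafilter on $\delta$ in $V$.
$\square$

\begin{remark}
\begin{enumerate}
\item The measurable cardinal in the first part need not be an endpoint of $[\delta,\lambda]$. Let $\mu$ be strongly compact and let $\lambda\geq\mu$ be regular. Add a Cohen real at stage $0$, use the tree Prikry forcing with a uniform $\mu$-complete ultrafilter on $\lambda$ at stage $\mu$, and do nothing elsewhere. This adds a cofinal $\omega$-sequence to $\lambda$, which is fresh, and the theorem applies to every closure point $\delta\leq\mu$.

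\item Theorem 3.5 of \cite{GK} obtains the conclusion of the second part for the non-stationary support. It assumes GCH, and that $\langle P_\kappa\setminus\alpha,\leq^*\rangle$ is $\alpha^+$-closed for every non-measurable Mahlo cardinal $\alpha$. Remark 3.6 there shows that this closure cannot simply be dropped, by an iteration which is trivial below $\delta$ and makes $\delta$ measurable. By Theorem \ref{thm-below}, no iteration satisfying $(**)$ can make a closure point $\delta$ newly measurable and also add a bounded subset of $\delta$.
\end{enumerate}
\end{remark}

\end{document}
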